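\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}

\title[A short proof of the cluster criterion]{A short proof of the cluster criterion for potential degeneracy of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve $y^p = f(x)$, with $p$ prime, over a complete discretely valued field.  A theorem of Yelton says that $C$ is potentially degenerate exactly when its branch points fall into pairs, with multiplicities adding up to $p$, whose connecting paths in the Berkovich projective line are more than $2pv(p)/(p-1)$ apart.  We give a short proof which treats the tame and wild cases together and constructs no models.  The toric rank is read off from the number of connected components of the locus where $f$ is not locally a $p$th power, and an elementary factorization then reduces the theorem to a computation for $f = x$.
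\end{abstract}

\maketitle

\section{Introduction} \label{sec intro}

Throughout, $K$ is a complete discretely valued field whose residue field $k$ is algebraically closed, and $\cc_K$ is the completion of an algebraic closure of $K$.  We write $v$ for the valuation of either field, scaled so that $v(\cc_K^\times) = \qq$.

\begin{dfn} \label{dfn degenerate}
A model of a smooth projective curve is \emph{semistable} if its special fiber is reduced and has no singularities other than nodes.  A curve over $K$ is \emph{potentially degenerate} if, over some finite extension of $K$, it has a semistable model such that every irreducible component of the special fiber has geometric genus $0$.
\end{dfn}

Fix a prime $p$ which is invertible in $K$.  It may be invertible in $k$ (the \emph{tame} case) or not (the \emph{wild} case).  Let $C$ be the smooth projective curve with affine equation
\begin{equation} \label{eq superelliptic}
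y^p = f(x),
\end{equation}
where $f \in K[x]$ is monic and each of its roots has multiplicity at most $p - 1$.  We are free to enlarge $K$, so we suppose that it contains these roots.  As in \cite{Yel}, we choose the coordinate so that $p \nmid \deg(f)$.  The set $\mathcal{B}$ of branch points of $C \to \proj^1$ then consists of $\infty$ and the roots of $f$, and the genus of $C$ is
\begin{equation} \label{eq genus}
g = \tfrac{1}{2}(p - 1)(\#\mathcal{B} - 2).
\end{equation}

Let $X$ be the Berkovich projective line over $\cc_K$, and put
\[
r := \frac{p\,v(p)}{p - 1}.
\]
For a path $\Lambda \subset X$, the \emph{tubular neighborhood} $B(\Lambda, r)$ consists of $\Lambda$ and all points at distance at most $r$ from it.  Our purpose is to give a new proof of the following result.

\begin{thm}[Yelton {\cite[Theorem 1.3]{Yel}}] \label{thm main}
The curve $C$ is potentially degenerate if and only if the elements of $\mathcal{B}$ can be listed as $z_0, w_0 = \infty, z_1, w_1, \dots, z_h, w_h$ in such a way that both of the following hold.
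\begin{enumerate}[(i)]
\item There are integers $m_0, \dots, m_h \in \{1, \dots, p - 1\}$ with
\begin{equation} \label{eq paired}
f(x) = (x - z_0)^{m_0} \prod_{i = 1}^h (x - z_i)^{m_i} (x - w_i)^{p - m_i}.
\end{equation}
\item Writing $\Lambda_i \subset X$ for the path from $z_i$ to $w_i$, the sets $B(\Lambda_0, r), \dots, B(\Lambda_h, r)$ are pairwise disjoint.
\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk conventions}
Property (ii) says that any two of the paths $\Lambda_i$ are more than $2r$ apart.  Its meaning therefore does not depend on whether $X$ is taken to include the points of Type IV, which are omitted in \cite{Yel} and kept here.  A translation into the language of clusters is given in \cite[Remark 1.4]{Yel}.
\end{rmk}

\subsection{The relationship between this proof and earlier work} \label{sec intro comparison}

The necessity of (i) is due to van Steen \cite[Proposition 3.1(a)]{vS} and that of (ii) to Yelton \cite[Corollary 5.1]{Yel2}; both arguments use Schottky uniformization.  Bradley \cite[\S4]{Bra} used uniformization to formulate a criterion of the same shape for cyclic covers of any degree, though with a different constant in the wild case.  Tame hyperelliptic curves are treated in \cite{DDMM} and \cite{vdPT}, and further special cases, due to Brouillard and to Gehrunger, are described in \cite[\S1.1]{Yel}.

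The only proof of the whole theorem that we know of occupies \S\S2--6 and Appendix B of \cite{Yel}.  It studies the minimal regular model of $C$ and its quotient, computes normalizations of models of $\proj^1$ by approximating $f$ by $p$th powers, and analyzes the slopes of the function measuring the quality of this approximation.  The tame and wild cases are handled separately, and overlapping tubular neighborhoods require a further case analysis.  We keep Yelton's plan of computing the toric rank and comparing it with the genus, but we need none of these steps, and we use no result of \cite{Yel}.  We do not address the explicit construction of models in \cite[\S7]{Yel}.

We work instead with the set $T(f) \subset X$ of points at which $f$ is not a $p$th power.  This is the image of the Berkovich ramification locus, which has been studied by Faber \cite{Fab}, by Cohen, Temkin, and Trushin \cite{CTT}, and by Bojkovi\'c and Poineau \cite{BP}.  Each of our three steps has a precedent.  The description of $T(x)$ (Proposition \ref{prop two points}) is classical; Lepage \cite{Lep}, for instance, uses it to detect distances on Mumford curves.  Our factorization (Proposition \ref{prop cutting}) rests on the easy case, for rational functions, of Motzkin's factorization \cite{Mot}.  Our toric rank formula (Proposition \ref{prop toric rank}) is a topological counterpart of the count of nodes and components in \cite[\S\S3.3, 6]{Yel}, and inequalities between the first Betti number and the number of components of the ramification locus are proved for general morphisms in \cite{BP}.  Finally, the fact that each component contains at least two branch points parallels \cite[Theorem A]{Fab} for rational maps.  Our contribution is the observation that $f$ has one factor for each component of $T(f)$ and that this yields Theorem \ref{thm main} directly.  All three steps are proved below.

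\subsection{Outline of the paper} \label{sec intro outline}

The results that we quote, all of them general facts about Berkovich curves and sheaf cohomology, are stated in \S\ref{sec preliminaries}.  In \S\ref{sec locus} we define $T(f)$, show that it is a tubular neighborhood when there are two branch points, and factor $f$ according to its connected components.  In \S\ref{sec proof of main} we express the toric rank through the number of these components and deduce Theorem \ref{thm main}.

\section{Preliminaries on Berkovich curves} \label{sec preliminaries}

The analytification $Y^\an$ of a smooth projective connected curve $Y / \cc_K$ is a compact Hausdorff space, functorial in $Y$.  Its points are the elements of $Y(\cc_K)$, said to be of Type I, together with the real valuations on $\cc_K(Y)$ which extend $v$ (see \cite[\S\S3.4, 4.2, 4.3]{Ber}).

\subsection{The Berkovich projective line} \label{sec preliminaries line}

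We write $\eta_z \in X$ for the point of Type I given by $z \in \proj^1(\cc_K)$, and we set $v_{\eta_z}(F) = v(F(z)) \in \rr \cup \{\pm\infty\}$ for $F \in \cc_K(x)$.  For any other $\eta \in X$, we write $v_\eta$ for the corresponding valuation.  Given $a \in \cc_K$ and $s \in \rr$, the disc $\{z \mid v(z - a) \geq s\}$ defines the point $\eta = \eta_{a, s}$ with
\begin{equation} \label{eq gauss}
v_\eta\Big(\sum_j c_j (x - a)^j\Big) = \min_j \, \big(v(c_j) + js\big).
\end{equation}
This formula holds for Laurent polynomials and, in the completion, for Laurent series with $v(c_j) + js \to \infty$ as $|j| \to \infty$.  The point $\eta_{a, s}$ is of Type III if $s \notin \qq$.  We use the following standard facts (see \cite[\S4.2]{Ber} and \cite[Chapters 1--2]{BR}).

\begin{enumerate}[label=(P\arabic*)]
\item \label{P tree} The space $X$ is contractible and locally path connected, and its connected open subsets are simply connected.  Distinct points $\eta, \eta'$ are joined by a unique non-backtracking path $[\eta, \eta']$, and the points of Type III are dense in this path.

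\item \label{P type III} If $\eta = \eta_{a, s}$ is of Type III, then $v_\eta$ has value group $\qq \oplus \zz s$, and the connected components of $X \smallsetminus \{\eta\}$ are the two discs $\{\xi \mid v_\xi(x - a) > s\}$ and $\{\xi \mid v_\xi(x - a) < s\}$.

\item \label{P metric} The points not of Type I carry a $\mathrm{PGL}_2(\cc_K)$-invariant path metric, for which $[\eta_{a, s}, \eta_{a, s'}]$ has length $|s - s'|$.  Points of Type I lie at infinite distance from all other points.
\end{enumerate}

Topological terms always refer to the Berkovich topology rather than to this metric.  For $a \neq 0$ and $s \geq v(a)$, the point $\eta_{a, s}$ lies at distance $s - v(a)$ from $[\eta_0, \eta_\infty]$.  The complement of the tubular neighborhood of this path is thus the union of the open discs $\{\eta \mid v_\eta(x - a) > v(a) + r\}$; that is,
\begin{equation} \label{eq tube}
B([\eta_0, \eta_\infty], r) = \{\eta \in X \mid v_\eta(x/a - 1) \leq r \text{ for all } a \in \cc_K^\times\}.
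\end{equation}

\subsection{Semistable models and toric rank} \label{sec preliminaries toric}

We write $C^\an$ for the analytification of $C$ over $\cc_K$.  The following facts hold for every smooth projective geometrically connected curve $C / K$ of genus $g$.

\begin{enumerate}[label=(S\arabic*)]
\item The curve $C$ has a semistable model over some finite extension of $K$ (see \cite{DM} and \cite[Chapter 10]{Liu}).

\item For any semistable model, with $\Gamma$ the dual graph of the special fiber, $g$ is the sum of the first Betti number of $\Gamma$ and the geometric genera of the components of the special fiber (see \cite[\S10.3]{Liu}).

\item The space $C^\an$ deformation retracts onto a copy of $\Gamma$ (see \cite[\S4.3]{Ber} and \cite{BPR}).
\end{enumerate}

Cohomology will mean sheaf cohomology.  With constant coefficients it is homotopy invariant \cite[\S IV.1]{Ive}, so the \emph{toric rank} $t := \dim H^1(C^\an, \qq)$ is the first Betti number of $\Gamma$.  Consequently,
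\begin{equation} \label{eq degenerate}
C \text{ is potentially degenerate if and only if } t = g.
\end{equation}
We also use the following case of proper base change \cite[\S III.6]{Ive}.  If $\pi : Z' \to Z$ is a continuous map of compact Hausdorff spaces with finite fibers, then the stalk of $\pi_* \qq$ at a point $\eta$ is $\qq^{\pi^{-1}(\eta)}$, and $H^i(Z', \qq) = H^i(Z, \pi_* \qq)$ for all $i$.

\section{The non-split locus of a rational function} \label{sec locus}

In this section $F$ and $G$ denote elements of $\cc_K(x)^\times$.  We attach a closed subset $T(F) \subset X$ to $F$ in \S\ref{sec locus definition}, compute it in the simplest case in \S\ref{sec locus two points}, and show in \S\ref{sec locus factoring} that its connected components come from factors of $F$.

\subsection{Definition and first properties} \label{sec locus definition}

\begin{dfn} \label{dfn locus}
For $\eta \in X$, let $L_\eta$ be the completion of $\cc_K(x)$ with respect to $\ord_z$ if $\eta = \eta_z$ is of Type I, and with respect to $v_\eta$ otherwise.  The \emph{non-split locus} of $F$ is
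\[
T(F) := \{\eta \in X \mid F \text{ is not a $p$th power in } L_\eta\}.
\]
A \emph{branch point} of $F$ is a point $z \in \proj^1(\cc_K)$ such that $p \nmid \ord_z(F)$.
\end{dfn}

\begin{rmk} \label{rmk formal}
Part (a) below is Hensel's lemma, and parts (b) and (c) hold because $L_\eta^\times / (L_\eta^\times)^p$ is a group killed by $p$.
\begin{enumerate}[(a)]
\item We have $\eta_z \in T(F)$ if and only if $z$ is a branch point of $F$.
\item We have $T(F^m G^p) = T(F)$ if $p \nmid m$.  In particular, scaling $F$ by a constant does not change $T(F)$.
\item If $T(F)$ and $T(G)$ are disjoint, then $T(FG) = T(F) \sqcup T(G)$.
\end{enumerate}
\end{rmk}

\begin{lemma} \label{lemma fibers}
Suppose that $F$ is not a $p$th power in $\cc_K(x)$.  Let $Y$ be the smooth projective curve given by $y^p = F(x)$, and let $\pi : Y^\an \to X$ be the projection.  Then $T(F)$ is closed, each point of $T(F)$ has exactly one preimage, and $\pi$ is a trivial $p$-sheeted topological covering over $X \smallsetminus T(F)$.
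\end{lemma}

\begin{proof}
The points over $\eta$ are the extensions to $\cc_K(Y)$ of the valuation defining $L_\eta$.  They are permuted transitively by the Galois group $\mu_p$ and correspond to the irreducible factors of $y^p - F$ over $L_\eta$.  Hence there is one of them if $\eta \in T(F)$, and there are $p$ of them otherwise.  In particular, $T(F)$ is the image of the compact set of fixed points of $\mu_p$, so it is closed.

Since both spaces are compact Hausdorff, $\pi$ identifies $X$ with the topological quotient $Y^\an / \mu_p$.  Over $X \smallsetminus T(F)$ the action is free, so $\pi$ is a covering map there.  This covering is trivial because the components of $X \smallsetminus T(F)$ are open and simply connected by \ref{P tree}.
\end{proof}

The constant $r$ enters through the following form of Krasner's lemma.

\begin{lemma} \label{lemma threshold}
Let $\eta \in X$.
\begin{enumerate}[(a)]
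\item If $v_\eta(F - 1) > r$, then $\eta \notin T(F)$.
\item If $\eta \notin T(F)$ is not of Type I and $v_\eta(F - 1) < r$, then $v_\eta(F - 1)$ is divisible by $p$ in the value group of $v_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta = \eta_z$, the hypothesis of (a) gives $\ord_z(F) = 0$, as required.  Otherwise, extend $v_\eta$ to an algebraic closure of $L_\eta$, and let $y$ be a $p$th root of $F$ there.  We have
\[
F - 1 = \prod_{\zeta \in \mu_p} (y - \zeta),
\]
and any two of these factors differ by an element of valuation $v(p)/(p - 1) = r/p$.

In case (a), some factor has valuation $> r/p$, and after multiplying $y$ by a root of unity we may assume that $v_\eta(y - 1) > r/p$.  Then $v_\eta(\zeta y - 1) = r/p$ for each $\zeta \neq 1$ in $\mu_p$.  Conjugates over the complete field $L_\eta$ have equal valuations, so the separable element $y$ has no conjugate other than itself.  Hence $y \in L_\eta$.

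In case (b), all $p$ factors lie in $L_\eta$.  One of them has valuation $< r/p$, so they all have the same valuation.
\end{proof}

\subsection{Functions with two branch points} \label{sec locus two points}

\begin{prop} \label{prop two points}
If $F$ has exactly two branch points $z$ and $w$, then $T(F) = B([\eta_z, \eta_w], r)$.
\end{prop}

\begin{proof}
By \ref{P metric} we may change the coordinate so that $z = 0$ and $w = \infty$.  Then $F = x^m G^p$ with $p \nmid m$, so we may assume that $F = x$.  Write $B = B([\eta_0, \eta_\infty], r)$.  If $\eta \notin B$, then by (\ref{eq tube}) we have $v_\eta(x/a - 1) > r$ for some $a$, and Lemma \ref{lemma threshold}(a) gives $\eta \notin T(x/a) = T(x)$.

Conversely, let $\eta = \eta_{a, s}$ be a point of Type III in $B$, with the center $a$ chosen to be nonzero.  The number $v_\eta(x/a - 1) = s - v(a)$ is at most $r$ by (\ref{eq tube}); being irrational, it is less than $r$.  It is not divisible by $p$ in $\qq \oplus \zz s$, so Lemma \ref{lemma threshold}(b) gives $\eta \in T(x)$.  Since $B$ is a union of paths, its points of Type III are dense in it by \ref{P tree}.  As $T(x)$ is closed, we get $B \subseteq T(x)$.
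\end{proof}

\subsection{Factoring a function along the components of its non-split locus} \label{sec locus factoring}

The next proposition is the key step of the proof.

\begin{prop} \label{prop cutting}
Let $\eta \notin T(F)$ be a point of Type III, and let $D^+, D^-$ be the connected components of $X \smallsetminus \{\eta\}$.  There is a factorization $F = F^+ F^-$ in $\cc_K(x)^\times$ with $T(F^\pm) = T(F) \cap D^\pm$.
\end{prop}

\begin{proof}
After a translation we have $\eta = \eta_{0, s}$ with $s \notin \qq$, and we may take $D^+ = \{\xi \mid v_\xi(x) > s\}$ and $D^- = \{\xi \mid v_\xi(x) < s\}$.  Approximating a $p$th root of $F$ in $L_\eta$ by a rational function $Q$, we obtain
\[
v_\eta(F/Q^p - 1) > r.
\]
No element of $\cc_K$ has valuation $s$.  Sorting the zeros and poles $z \in \cc_K^\times$ of $F/Q^p$ by their valuations, we may therefore write
\[
\frac{F}{Q^p} = x^e \, \frac{P}{N}, \qquad P = c \prod_{v(z) < s} \Big(1 - \frac{x}{z}\Big)^{e_z}, \qquad N = \prod_{v(z) > s} \Big(1 - \frac{z}{x}\Big)^{-e_z},
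\]
where $c \in \cc_K^\times$, $e \in \zz$, and $e_z = \ord_z(F/Q^p)$.  The valuation $v_\eta$ vanishes on $F/Q^p$ and on each binomial above, so $v(c) + es = 0$.  As $s$ is irrational, this forces $e = 0$.  Since $v_\eta(N) = 0$, it follows that
\begin{equation} \label{eq no cancellation}
v_\eta\big((P - 1) - (N - 1)\big) = v_\eta(P/N - 1) > r.
\end{equation}

Now expand $P$ and $N$ using geometric series.  The series for $P - 1$ involves only the powers $x^j$ with $j \geq 0$, and it converges at every point $\xi$ with $v_\xi(x) \geq s$.  The series for $N - 1$ involves only the powers $x^j$ with $j < 0$, and it converges at every $\xi$ with $v_\xi(x) \leq s$.  No power of $x$ occurs in both, so (\ref{eq gauss}) and (\ref{eq no cancellation}) show that every term of either series has valuation $> r$ at $\eta$.

If $v_\xi(x) \geq s$, then each term of $P - 1$ has valuation at least as large at $\xi$ as at $\eta$, and so $v_\xi(P - 1) > r$.  By Lemma \ref{lemma threshold}(a), we get $T(P) \subseteq D^-$.  In the same way, $T(N) \subseteq D^+$.  By Remark \ref{rmk formal}(b)(c), the functions $F^+ = Q^p/N$ and $F^- = P$ are as required.
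\end{proof}

\begin{cor} \label{cor factorization}
If $T(F)$ is non-empty and has finitely many connected components $T_0, \dots, T_n$, then there is a factorization $F = F_0 \cdots F_n$ in $\cc_K(x)^\times$ with $T(F_i) = T_i$ for each $i$.
\end{cor}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial.  If $n \geq 1$, the path from a point of $T_0$ to a point of $T_1$ is not contained in the closed set $T(F)$, so by \ref{P tree} it passes through a point $\eta \notin T(F)$ of Type III.  By uniqueness of paths, its endpoints lie in different components of $X \smallsetminus \{\eta\}$.  Proposition \ref{prop cutting} now gives $F = F^+ F^-$, where $T(F^+)$ and $T(F^-)$ divide the components $T_i$ into two non-empty families.  Apply the induction hypothesis to $F^+$ and to $F^-$.
\end{proof}

\section{Proof of the main theorem} \label{sec proof of main}

We return to the curve $C$ of (\ref{eq superelliptic}).  By Lemma \ref{lemma fibers}, one may picture $C^\an$ as $p$ copies of the tree $X$ glued along $T(f)$.  Each component of $T(f)$ after the first should then create $p - 1$ independent loops, and the following proposition confirms this.

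\begin{prop} \label{prop toric rank}
The set $T(f)$ has finitely many connected components.  If their number is $n + 1$, then the toric rank of $C$ is $t = (p - 1)n$.
\end{prop}

\begin{proof}
Write $T = T(f)$, which is non-empty as it contains $\eta_\infty$.  Let $\iota : T \to X$ be the inclusion, let $\pi : C^\an \to X$ be the projection, and let $\mathcal{F}$ be the extension by zero to $X$ of the constant sheaf $\qq$ on $X \smallsetminus T$.  By Lemma \ref{lemma fibers}, the cokernel of $\qq \to \pi_* \qq$ has zero stalks on $T$ and is constant of rank $p - 1$ on $X \smallsetminus T$.  We thus have exact sequences of sheaves on $X$
\[
0 \to \qq \to \pi_* \qq \to \mathcal{F}^{\oplus (p - 1)} \to 0 \qquad \text{and} \qquad 0 \to \mathcal{F} \to \qq \to \iota_* \qq \to 0.
\]
Since $X$ is contractible, their long exact sequences give
\[
H^1(C^\an, \qq) = H^1(X, \pi_* \qq) \cong H^1(X, \mathcal{F})^{\oplus (p - 1)} \qquad \text{and} \qquad H^1(X, \mathcal{F}) \cong H^0(T, \qq) / \qq.
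\]
Hence $t = (p - 1)(\dim H^0(T, \qq) - 1)$.  In particular, the space $H^0(T, \qq)$ of locally constant functions on $T$ has finite dimension.  It follows that $T$ has finitely many components and that this dimension is their number.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main})]
Let $T_0, \dots, T_n$ be the connected components of $T(f)$, and use Corollary \ref{cor factorization} to write $f = f_0 \cdots f_n$ with $T(f_i) = T_i$.  By Remark \ref{rmk formal}(a), the sets $\mathcal{B}_i := \{z \mid \eta_z \in T_i\}$ partition $\mathcal{B}$, and $\mathcal{B}_i$ is the set of branch points of $f_i$.  A point of $\mathcal{B}_i$ is not a branch point of any other factor, and the divisor of $f_i$ has degree $0$, so
\begin{equation} \label{eq congruence}
\sum_{z \in \mathcal{B}_i} \ord_z(f) \equiv \sum_{z \in \mathcal{B}_i} \ord_z(f_i) \equiv 0 \pmod p.
\end{equation}
A rational function without branch points is a $p$th power and has empty non-split locus, so $\mathcal{B}_i \neq \varnothing$.  Then (\ref{eq congruence}) shows that $\#\mathcal{B}_i \geq 2$.  Combining (\ref{eq genus}) with Proposition \ref{prop toric rank}, we obtain
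\[
g - t = \frac{p - 1}{2} \sum_{i = 0}^n (\#\mathcal{B}_i - 2),
\]
where every summand is non-negative.  In view of (\ref{eq degenerate}), we have shown that \emph{$C$ is potentially degenerate if and only if each connected component of $T(f)$ contains exactly two branch points.}

Suppose that this holds.  Put $h = n$ and $\mathcal{B}_i = \{z_i, w_i\}$, numbered so that $w_0 = \infty$.  For $i \geq 1$, the multiplicities of the roots $z_i$ and $w_i$ lie between $1$ and $p - 1$, and their sum is divisible by $p$ by (\ref{eq congruence}).  The sum therefore equals $p$, which gives (i).  Proposition \ref{prop two points} shows that $B(\Lambda_i, r) = T(f_i) = T_i$ for each $i$.  These sets are pairwise disjoint, which gives (ii).

Suppose conversely that (i) and (ii) hold.  By Proposition \ref{prop two points}, the factors $(x - z_0)^{m_0}$ and $(x - z_i)^{m_i} (x - w_i)^{p - m_i}$ in (\ref{eq paired}) have non-split loci $B(\Lambda_0, r)$ and $B(\Lambda_i, r)$ respectively.  These are pairwise disjoint, so by Remark \ref{rmk formal}(c) their union is $T(f)$.  Being closed and connected, they are the components of $T(f)$.  Each contains exactly two branch points, so $C$ is potentially degenerate.
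\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} M. Baker, S. Payne, and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math. 605, Amer. Math. Soc., 2013; arXiv:1404.0279.

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem{Ber} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BP} V. Bojkovi\'c and J. Poineau, \emph{On the number of connected components of the ramification locus of a morphism of Berkovich curves}, Math. Ann. 372 (2018); arXiv:1709.08449.

\bibitem{Bra} P. E. Bradley, \emph{Cyclic coverings of the $p$-adic projective line by Mumford curves}, Manuscripta Math. 124 (2007); arXiv:0707.2467.

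\bibitem{CTT} A. Cohen, M. Temkin, and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016); arXiv:1408.2949.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. 36 (1969), 75--109.

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023), 1213--1322.

\bibitem{Fab} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions}, Manuscripta Math. 142 (2013); arXiv:1102.1432.

\bibitem{Ive} B. Iversen, \emph{Cohomology of sheaves}, Universitext, Springer, 1986.

\bibitem{Lep} E. Lepage, \emph{Tempered fundamental group and metric graph of a Mumford curve}, Publ. Res. Inst. Math. Sci. 46 (2010), 849--897.

\bibitem{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Grad. Texts Math. 6, Oxford Univ. Press, 2002.

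\bibitem{Mot} E. Motzkin, \emph{La d\'ecomposition d'un \'el\'ement analytique en facteurs singuliers}, Ann. Inst. Fourier 27 (1977), no. 1, 67--82.

\bibitem{vdPT} M. van der Put and J. Top, \emph{Whittaker groups and hyperelliptic curves}, arXiv:2605.22406, 2026.

\bibitem{vS} G. van Steen, \emph{Galois coverings of the non-Archimedean projective line}, Math. Z. 180 (1982), 217--224.

\bibitem{Yel2} J. Yelton, \emph{Branch points of split degenerate superelliptic curves II: on a conjecture of Gerritzen and van der Put}, arXiv:2407.11303, 2024.

\bibitem{Yel} J. Yelton, \emph{A cluster criterion for potential degeneracy of superelliptic curves}, arXiv:2508.15974, 2025.

\end{thebibliography}

\end{document}
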